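\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Derivatives of the gamma function at arbitrary points]
{On the transcendence of derivatives of the gamma function at arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M.~R.~Powers has recently shown that for a rational non-integer $a$ infinitely many
of the numbers $\Gamma^{(n)}(a),$ $\Gamma^{(n)}(1-a)$ are transcendental.
We prove that a positive proportion of them are transcendental, and that this holds
for every complex $a\notin{\mathbb Z}.$ If $2\re a$ is an integer, for example if $a=i,$
the same is true of the single sequence $\Gamma^{(n)}(a).$
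More precisely, if a small proportion of the derivatives is deleted, then $\pi,$ $e^{\pi ia}$
and the deleted values are algebraic over the field generated by the remaining ones.
The proof linearizes the reflection formula by a derivation of ${\mathbb C}$ and shows
that the resulting equation has no non-zero lacunary solution.
\end{abstract}

\maketitle

\section{Introduction}

In 1882, F.~Lindemann proved the transcendence of $\pi,$ and hence of $\Gamma(1/2)=\sqrt{\pi}.$
The derivatives of the gamma function turned out to be much less accessible. The expansion
\begin{equation}
\log\Gamma(1+s)=-\gamma s+\sum_{k=2}^{\infty}\frac{\zeta(k)}{k}(-s)^k, \qquad |s|<1,
\label{eq01}
\end{equation}
where $\gamma$ is Euler's constant, gives
$$
\Gamma'(1)=-\gamma, \qquad \Gamma''(1)=\gamma^2+\zeta(2), \qquad
\Gamma'''(1)=-\gamma^3-3\gamma\zeta(2)-2\zeta(3),
$$
and already the irrationality of the first of these numbers is an open problem.
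S.~Fischler and T.~Rivoal \cite{fr} deduced the transcendence of $\Gamma^{(n)}(a),$ $n\ge 1,$
at positive rational points from an unproved conjecture on values of arithmetic Gevrey series.

Unconditional bounds for the number of transcendental derivatives were obtained by
M.~R.~Powers \cite{p1,p2}. He compared coefficients in the reflection formula
$\Gamma(1+s)\Gamma(1-s)=\pi s/\sin\pi s$ to get
$$
\sum_{j=0}^{2k}(-1)^j\,\frac{\Gamma^{(j)}(1)\,\Gamma^{(2k-j)}(1)}{j!\,(2k-j)!}=r_k\pi^{2k},
\qquad r_k\in{\mathbb Q}\setminus\{0\}.
$$
If only $\tau$ of the first $N$ derivatives are transcendental, then the left-hand sides with
$2k\le N$ lie in a vector space over $\overline{\mathbb Q}$ of dimension at most
$(\tau+1)(\tau+2)/2,$ whereas the right-hand sides are linearly independent.
In this way Powers proved that at least
$$
\sqrt{N}-\frac{5}{2}
$$
of the numbers $\Gamma'(a),\ldots,\Gamma^{(N)}(a)$ are transcendental when $2a\in{\mathbb Z}.$
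For the other rational $a$ he showed that one of the sequences $\Gamma^{(n)}(a),$
$\Gamma^{(n)}(1-a)$ has infinitely many transcendental terms \cite[Theorems 2 and 3]{p2}.
Since the reflection formula is quadratic, such a count of dimensions stops at the order
$\sqrt{N}$ and gives no positive density.

In December 2026, a preprint of OpenAI \cite{oai} established the algebraic independence of
\begin{equation}
\pi,\ \zeta(3),\ \zeta(5),\ \zeta(7),\ \ldots
\label{eq02}
\end{equation}
(we quote the statement from \cite{fb}). From it, A.~Fradin and A.~Bendahi \cite{fb} deduced that
the numbers $1,\Gamma'(1),\Gamma''(1),\ldots$ satisfy at most one linear relation over
$\overline{\mathbb Q},$ up to a factor, and they asked what happens at other rational points
\cite[Problem 6.5]{fb}. At a general point $a,$ the zeta values in (\ref{eq01}) are replaced by
the Hurwitz zeta values $\zeta(k,a).$ If $a$ is rational with denominator $1,2,3,4$ or $6,$
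then for odd $k$ the number $\zeta(k)$ can be expressed through $\zeta(k,a)$ and $\pi,$ and so
the independence of (\ref{eq02}) gives about $N/2$ transcendental derivatives among the first $N.$
A further independence theorem, which includes values of Dirichlet's beta function, is announced
in \cite{joint}. These are results on periods. For irrational $a$ the numbers $\zeta(k,a)$
are not known to be periods in general, and we know of no earlier positive-density result for
such $a,$ nor for rational $a$ with other denominators.

In this paper, we obtain a positive density at all points at once.
Let $a,b$ be complex numbers, different from the poles of $\Gamma,$ such that $a+b$ is an integer.
We prove that
$$
\#\bigl\{n\le N:\ \Gamma^{(n)}(a)\ \text{or}\ \Gamma^{(n)}(b)\ \text{is transcendental}\bigr\}
\ge \frac{N}{C}-O(1),
$$
where $C$ depends only on a bound for $|a|$ and $|b|.$ One may always take $b=1-a$ if
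$a\notin{\mathbb Z},$ and the choice $b=\bar a$ gives a statement about a single point if
$2\re a\in{\mathbb Z}.$ The inequality follows from a more precise theorem, which appears to be
new even for $a=b=1$: a small proportion of the derivatives can always be recovered algebraically
from the others. The only arithmetic fact needed for the inequality is Lindemann's theorem.
We should add that our constant $C$ is very large, that we exhibit no particular transcendental
derivative, and that for general $a$ we do not separate the points $a$ and $1-a.$
In particular, Problem 6.5 of \cite{fb}, which concerns linear and algebraic independence,
is not solved here.

\section{A linear equation attached to the reflection formula}

Throughout the paper we fix $M\ge 1$ and numbers $a,b\in{\mathbb C}\setminus\{0,-1,-2,\ldots\}$ with
$$
m:=a+b\in{\mathbb Z}, \qquad |a|\le M, \qquad |b|\le M.
$$
The positive constants $C_0,C_1,C_2$ depend only on $M.$ Put
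$$
f(s)=\Gamma(a+s), \qquad g(s)=\Gamma(b-s),
$$
$$
w=e^{\pi ia}, \qquad q=w^2, \qquad \sigma(s)=1-qe^{2\pi is}.
$$
The zeros of $\sigma$ are simple and form the set ${\mathbb Z}-a.$ By the reflection formula,
\begin{equation}
\sigma(s)f(s)=\frac{-2\pi i\,we^{\pi is}}{\Gamma(1-a-s)}, \qquad
\sigma(s)g(s)=\frac{(-1)^m\,2\pi i\,we^{\pi is}}{\Gamma(1-b+s)},
\label{eq03}
\end{equation}
so that $\sigma f$ and $\sigma g$ are entire, and
\begin{equation}
\sigma(s)f(s)g(s)=-2\pi i\,we^{\pi is}R(a+s), \qquad
R(z)=\frac{\Gamma(m-z)}{\Gamma(1-z)}\in{\mathbb Q}(z).
\label{eq04}
\end{equation}
The zeros and poles of $R$ are simple and lie at integers.

In this section, we turn the quadratic relation (\ref{eq04}) into a linear one by applying a
derivation. Derivations are a familiar tool in transcendence theory (see \cite{ax}), and at
integer points they were applied to the reflection formula in \cite[Section 4]{fb}.

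For $\alpha,\beta,\eta\in{\mathbb C}$ define
\begin{equation}
\Omega(s)=\bigl(2-\sigma(s)\bigr)(\beta+i\alpha s)
+\sigma(s)\left(\frac{\alpha}{\pi}+\eta\,\frac{R'(a+s)}{R(a+s)}\right).
\label{eq05}
\end{equation}
The poles of the last quotient are cancelled by zeros of $\sigma.$ Hence these functions are
entire, and they form a vector space $V$ of dimension at most three.

\begin{lemma} \label{l1}
If the function {\rm(\ref{eq05})} vanishes on ${\mathbb Z}-a,$ then $\alpha=\beta=0$ and $\Omega=0.$
There are a finite set $S\subset{\mathbb Z}-a$ and a constant $K,$ both depending only on $a$ and $b,$
such that $\|\Omega\|:=\max_{s\in S}|\Omega(s)|$ is a norm on $V$ and
\begin{equation}
|\Omega(s)|\le K\|\Omega\|e^{7|s|}, \qquad \Omega\in V, \quad s\in{\mathbb C}.
\label{eq06}
\end{equation}
\end{lemma}
\begin{proof}
For all large integers $j$ we have $\Omega(j-a)=2(\beta+i\alpha(j-a)).$ If these values are zero,
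then $\alpha=\beta=0.$ If $m=1,$ then $R=1$ and so $\Omega=0.$ Otherwise $R$ has a zero or a pole
at some integer $j,$ and there $\Omega(j-a)=\pm2\pi i\eta.$ Hence $\eta=0$ and again $\Omega=0.$

Since $V$ has finite dimension, finitely many points of ${\mathbb Z}-a$ already suffice to
determine $\Omega.$ This gives $S.$ Each element of $V$ is $O(e^{7|s|}),$ because $2\pi<7,$ and
(\ref{eq06}) follows from the equivalence of norms on $V.$
\end{proof}

In what follows, a function holomorphic at the origin is identified with its Taylor series.

\begin{proposition} \label{p1}
Let $\partial$ be a derivation of the field ${\mathbb C},$ and consider the formal power series
\begin{equation}
h_1=\sum_{t=0}^{\infty}\partial\bigl(\Gamma^{(t)}(a)\bigr)\frac{s^t}{t!}, \qquad
h_2=\sum_{t=0}^{\infty}\partial\bigl(\Gamma^{(t)}(b)\bigr)\frac{(-s)^t}{t!}.
\label{eq07}
\end{equation}
Then
\begin{equation}
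\frac{\sigma}{f}\,h_1+\frac{\sigma}{g}\,h_2=\Omega,
\label{eq08}
\end{equation}
where $\Omega$ is given by {\rm(\ref{eq05})} with $\alpha=\partial\pi,$ $\beta=\partial w/w$ and
$\eta=\partial a.$
\end{proposition}
\begin{proof}
Acting on coefficients, $\partial$ extends to a derivation of the field ${\mathbb C}((s)).$
It vanishes on algebraic numbers, and therefore $\partial f=h_1,$ $\partial g=h_2,$
$$
\partial e^{\pi is}=i\alpha s\,e^{\pi is}, \qquad
\partial\sigma=-2(\beta+i\alpha s)(1-\sigma), \qquad
\partial R(a+s)=\eta R'(a+s).
$$
Taking the logarithmic derivative of (\ref{eq04}) with respect to $\partial,$ we find
$$
\frac{h_1}{f}+\frac{h_2}{g}-\frac{2(\beta+i\alpha s)(1-\sigma)}{\sigma}
=\frac{\alpha}{\pi}+\beta+i\alpha s+\eta\,\frac{R'(a+s)}{R(a+s)}.
$$
Multiplication by $\sigma$ gives (\ref{eq08}).
\end{proof}

Nothing is known about the size of the coefficients in (\ref{eq07}), and these series may diverge.
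Multiplying (\ref{eq08}) by $\sigma f$ and by $\sigma g,$ we obtain the system
\begin{equation}
\sigma^2h_1+A_1h_2=E_1, \qquad \sigma^2h_2+A_2h_1=E_2,
\label{eq09}
\end{equation}
in which
\begin{equation}
A_1=\frac{\sigma^2f}{g}, \qquad A_2=\frac{\sigma^2g}{f}, \qquad
E_1=\Omega\sigma f, \qquad E_2=\Omega\sigma g
\label{eq10}
\end{equation}
are entire functions. The next lemma shows that $A_1$ decays rapidly along rays in the left
half-plane and $A_2$ along rays in the right half-plane.

\begin{lemma} \label{l2}
For $|s|\ge 1$ we have
\begin{equation}
\begin{split}
|A_1(s)|&\le\exp\bigl(2\re s\cdot\log|s|+C_1|s|\bigr),\\
|A_2(s)|&\le\exp\bigl(-2\re s\cdot\log|s|+C_1|s|\bigr),
\end{split}
\label{eq11}
\end{equation}
and each of the functions $\sigma f,$ $\sigma g,$ $\sigma/f,$ $\sigma/g$ has modulus at most
$\exp(|s|\log|s|+C_1|s|).$
\end{lemma}
\begin{proof}
Let $|d|\le M+1$ and $\rho=|s|\ge 1.$ After a change of scale, Hankel's formula
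\cite[Section 12.22]{ww} reads
$$
\frac{1}{\Gamma(d+s)}=\frac{\rho^{1-d-s}}{2\pi i}\int_{\mathcal H}e^{\rho u}u^{-d-s}\,du,
$$
where the loop ${\mathcal H}$ consists of the unit circle and the two sides of the ray
$(-\infty,-1].$ On ${\mathcal H}$ we have $|u^{-d-s}|\le(e^{\pi}|u|)^{(M+2)\rho}.$
As $|u|^{M+2}e^{-|u|/2}$ is bounded, the integrand is at most $e^{O(\rho)}e^{-|u|/2}$ in modulus,
with an implied constant depending only on $M.$ Also $|\rho^{1-d}|\le e^{(M+2)\rho}.$ Therefore
\begin{equation}
\left|\frac{1}{\Gamma(d+s)}\right|\le\exp\bigl(-\re s\cdot\log|s|+C_0|s|\bigr).
\label{eq12}
\end{equation}
By (\ref{eq03}),
$$
A_1(s)=\frac{-2\pi i\,we^{\pi is}\sigma(s)}{\Gamma(1-a-s)\Gamma(b-s)}, \qquad
A_2(s)=\frac{(-1)^m\,2\pi i\,we^{\pi is}\sigma(s)}{\Gamma(1-b+s)\Gamma(a+s)}.
$$
The functions $we^{\pi is}$ and $\sigma(s)$ are at most $e^{O(|s|)}$ in modulus. So all the
estimates follow from (\ref{eq12}), applied at $s$ and at $-s.$
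\end{proof}

\section{Sparse sets and lacunary polynomials}

Let $0<\delta\le 1.$ We call a finite set of integers $\lambda_1<\lambda_2<\cdots$
{\it $\delta$-sparse} if $\lambda_j\ge j/\delta$ for all $j.$ Such a set has at most $\delta y$
elements not exceeding $y,$ for any $y\ge0,$ and each of its subsets is again $\delta$-sparse.

The two lemmas of this section are of a classical kind. The first is a discrete form of F.~Riesz's
rising sun lemma. The second is an inequality of the type that underlies Fabry's gap theorem
(see \cite{fabry,man}). We prove both in the form that we need.

\begin{lemma} \label{l3}
Let $T\subset\{0,1,\ldots,N\}$ have $\tau$ elements, where $2\tau/\delta\le N.$ Then there is an
integer $n$ with $N-2\tau/\delta\le n\le N$ such that the set $\{n-t:\ t\in T,\ t\le n\}$ is
$\delta$-sparse.
\end{lemma}
\begin{proof}
Choose $n\in\{-1,0,\ldots,N\}$ at which the function
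$$
\varphi(k)=\frac{\delta k}{2}-\#\{t\in T:\ t\le k\}
$$
is largest. Then $\delta n/2\ge\varphi(n)\ge\varphi(N)=\delta N/2-\tau,$ which gives the lower bound
for $n.$ If $\lambda_j=n-t$ is the $j$th smallest element of our set, then $T$ has exactly $j$
elements in $[t,n].$ The inequality $\varphi(t-1)\le\varphi(n)$ therefore says that
$j\le\delta(\lambda_j+1)/2,$ and hence $\lambda_j\ge 2j/\delta-1\ge j/\delta.$
\end{proof}

\begin{lemma} \label{l4}
Let $\Lambda$ be $\delta$-sparse with $\delta\le 10^{-4},$ and let
$B(x)=\sum_{\lambda\in\Lambda}c_{\lambda}x^{\lambda}.$ Then for every $\mu\in\Lambda$ and
$x_0\in{\mathbb C},$
$$
|c_{\mu}x_0^{\mu}|\le 2e^{\mu/100}\max_{|u|\le 1/100}|B(x_0e^u)|.
$$
\end{lemma}
\begin{proof}
We may assume that $\delta=10^{-4}.$ Put
$$
P(z)=\prod_{\lambda\in\Lambda,\ \lambda\ne\mu}\left(1-\frac{z^2}{\lambda^2}\right)=\sum_kp_kz^{2k},
\qquad \Phi(u)=B(x_0e^u).
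$$
Comparison with $\prod_{j\ge1}(1+\delta^2z^2/j^2)=\sinh(\pi\delta z)/(\pi\delta z)$ shows that
$|p_k|\le(\pi\delta)^{2k}/(2k+1)!.$ Since $\sum_kp_k\Phi^{(2k)}(0)=P(\mu)c_{\mu}x_0^{\mu},$
Cauchy's inequalities give
$$
|P(\mu)c_{\mu}x_0^{\mu}|\le\sum_{k=0}^{\infty}(100\pi\delta)^{2k}\max_{|u|\le 1/100}|\Phi(u)|
\le 2\max_{|u|\le 1/100}|\Phi(u)|.
$$

It remains to bound $|P(\mu)|$ from below. Let $r\le 2\delta\mu$ be the number of factors with
$\lambda\le 2\mu.$ For each of them $|1-\mu^2/\lambda^2|\ge|\lambda-\mu|/(2\mu),$ and the $j$th
smallest of the distances $|\lambda-\mu|$ is at least $j/2.$ So their product has modulus at least
$$
\frac{r!}{(4\mu)^r}\ge\left(\frac{r}{4e\mu}\right)^r\ge\left(\frac{\delta}{2e}\right)^{2\delta\mu},
$$
because the middle expression decreases in $r$ for $0\le r\le4\mu.$ For $\lambda>2\mu$ we use
$1-\mu^2/\lambda^2\ge\exp(-2\mu^2/\lambda^2)$ together with
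$$
\sum_{\lambda\in\Lambda,\ \lambda>2\mu}\frac{1}{\lambda^2}
\le\int_{2\mu}^{\infty}\frac{2\delta y}{y^3}\,dy=\frac{\delta}{\mu}.
$$
Altogether $|P(\mu)|\ge\exp(-2\delta\mu\log(2e^2/\delta))\ge e^{-\mu/100},$ as required.
\end{proof}

\section{Size of lacunary solutions}

In this section we bound a lacunary solution of (\ref{eq09}) in terms of $E_1$ and $E_2.$
Fix an integer $n\ge 2.$ With a formal power series $h=\sum_th_ts^t$ we associate the polynomial
\begin{equation}
\B h(x)=\underset{s=0}{\rm res}\,\frac{h(s)e^{xs}}{s^{n+1}}
=\sum_{\lambda=0}^nh_{n-\lambda}\frac{x^{\lambda}}{\lambda!}.
\label{eq13}
\end{equation}
It is clear that $\B(e^{ys}h)(x)=\B h(x+y).$ We write $h_{\nu,t}$ for the coefficient of $s^t$
in $h_{\nu}.$

The argument runs as follows. Because of (\ref{eq11}), the system forces $\B h_1$ and $\B h_2$ to be
unexpectedly small in certain directions. By Lemma \ref{l4}, a lacunary polynomial cannot be small
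in one direction unless its coefficients are small.

\begin{proposition} \label{p2}
There is $\delta\in(0,10^{-4}],$ depending only on $M,$ with the following property.
Suppose that formal power series $h_1,h_2$ satisfy {\rm(\ref{eq09})} and that the set
$$
\Lambda=\{n-t:\ 0\le t\le n,\ (h_{1,t},h_{2,t})\ne(0,0)\}
$$
is $\delta$-sparse. Then for $\nu=1,2$ and $0\le t\le n,$
\begin{equation}
|h_{\nu,t}|\le(n-t)!\,Y, \qquad\text{where}\quad
Y=\max_{k=1,2}\ \max_{|x|\le 4\log n}|\B E_k(x)|.
\label{eq14}
\end{equation}
\end{proposition}
\begin{proof}
We may suppose that $\Lambda$ is not empty. Write
$B_k(x)=\B h_k(x)=\sum_{\lambda\in\Lambda}c_{k,\lambda}x^{\lambda}$ and put
$$
H=\max_{k=1,2}\ \max_{\lambda\in\Lambda}\ |c_{k,\lambda}|\,(2.5\log\lambda)^{\lambda}.
$$
Since $|c_{k,\lambda}|\le H,$ it is enough to prove that $H\le Y.$ Let the maximum be attained at
$k=\nu,$ $\lambda=\mu.$ We have $1/\delta\le\mu\le n,$ so by the choice of $\delta$ we may assume
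that $\mu$ is as large as we please in terms of $M.$ We do so without further mention.

Put $\nu'=3-\nu,$ and let $\varepsilon=1$ if $\nu=1$ and $\varepsilon=-1$ if $\nu=2.$ Define
$$
L=2\log\mu, \qquad J=\lfloor L/(2\pi)\rfloor, \qquad x_0=-\varepsilon L-iL.
$$
Take any point $x=x_0e^u$ with $|u|\le 1/100.$ Then $|x-x_0|\le L/50.$ Consequently the points
$y_j=x+2\pi ij$ satisfy
\begin{equation}
y_j=-\varepsilon L-iv_j+\theta, \qquad 0\le v_j\le L, \quad |\theta|\le L/50
\qquad (0\le j<J),
\label{eq15}
\end{equation}
\begin{equation}
|y_j|\le L+2\pi+L/50\le 1.1L \qquad (j=J,\,J+1).
\label{eq16}
\end{equation}
In the identity
$$
1=(J+1)Z^J-JZ^{J+1}+(1-Z)^2\sum_{j=0}^{J-1}(j+1)Z^j
$$
we substitute $Z=qe^{2\pi is},$ so that $1-Z=\sigma.$ Multiplying by $h_{\nu},$ using (\ref{eq09})
and applying $\B,$ we get
\begin{equation}
\begin{split}
B_{\nu}(x)&=(J+1)q^JB_{\nu}(y_J)-Jq^{J+1}B_{\nu}(y_{J+1})\\
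&\quad+\sum_{j=0}^{J-1}(j+1)q^j\bigl(\B E_{\nu}(y_j)-\B(A_{\nu}h_{\nu'})(y_j)\bigr).
\end{split}
\label{eq17}
\end{equation}
We estimate the three kinds of terms on the right. Call an exponent $\lambda\in\Lambda$ {\it high}
if $\lambda\ge\mu^{0.98},$ and {\it low} otherwise.

First, for $j<J$ we have $|y_j|\le 2L\le 4\log n$ by (\ref{eq15}), and therefore
\begin{equation}
|\B E_{\nu}(y_j)|\le Y.
\label{eq18}
\end{equation}

Second, let $j=J$ or $j=J+1.$ For a high exponent we have $2.5\log\lambda\ge1.225L,$ so
(\ref{eq16}) gives $|c_{\nu,\lambda}y_j^{\lambda}|\le 0.9^{\lambda}H.$ For a low exponent,
$|c_{\nu,\lambda}y_j^{\lambda}|\le H(1.1L)^{\lambda}\le H\exp(\mu^{0.98}\log\mu).$
Summing over $\lambda,$ we obtain
\begin{equation}
|B_{\nu}(y_j)|\le H\exp(\mu^{0.99}).
\label{eq19}
\end{equation}

Third, let $j<J.$ Since $A_{\nu}$ is entire, (\ref{eq13}) yields
$$
\B(A_{\nu}h_{\nu'})(y_j)=\sum_{\lambda\in\Lambda}c_{\nu',\lambda}I_{\lambda}, \qquad
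I_{\lambda}=\frac{\lambda!}{2\pi i}\int_{|s|=\rho}\frac{A_{\nu}(s)e^{y_js}}{s^{\lambda+1}}\,ds,
$$
where the radius $\rho\ge 1$ may be chosen separately for each $\lambda.$ By (\ref{eq11}),
\begin{equation}
|I_{\lambda}|\le\lambda!\,\rho^{-\lambda}
\exp\bigl(\rho\,(|y_j+2\varepsilon\log\rho|+C_1)\bigr).
\label{eq20}
\end{equation}
For a low exponent we take $\rho=1$ and find
$$
|c_{\nu',\lambda}I_{\lambda}|\le H\lambda!\,e^{2L+C_1}
\le H\exp\bigl((\mu^{0.98}+4)\log\mu+C_1\bigr).
$$
For a high exponent we put
$$
L^*=\max(L,2\log\lambda)\le\frac{2\log\lambda}{0.98}, \qquad
\rho=\frac{\lambda}{1.2L^*}, \qquad \ell=2\log\rho.
$$
Then $\ell\le L^*$ and $\ell\ge 2\log\lambda-2\log(2.5\log\lambda)\ge1.9\log\lambda\ge0.9L.$
In particular, $\rho\ge1.$ By (\ref{eq15}),
$$
|y_j+\varepsilon\ell|\le\sqrt{(\ell-L)^2+L^2}+L/50.
$$
The square root is at most $\ell$ if $\ell\ge L,$ and at most $1.01L$ if $\ell<L.$ In both cases
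$|y_j+\varepsilon\ell|+C_1\le 1.03L^*+C_1\le 1.2L^*.$ Now (\ref{eq20}) and the inequality
$\lambda!\le e\sqrt{\lambda}\,(\lambda/e)^{\lambda}$ show that
$$
|c_{\nu',\lambda}I_{\lambda}|
\le eH\sqrt{\lambda}\left(\frac{1.2L^*}{2.5\log\lambda}\right)^{\lambda}
\le eH\sqrt{\lambda}\cdot0.98^{\lambda}.
$$
Summing over all exponents, we conclude that
\begin{equation}
|\B(A_{\nu}h_{\nu'})(y_j)|\le H\exp(\mu^{0.99}).
\label{eq21}
\end{equation}

Since $|q|\le e^{2\pi M}$ and $J\le\log\mu,$ the moduli of the numerical factors in (\ref{eq17})
add up to at most $\mu^{C_2}.$ Hence (\ref{eq18}), (\ref{eq19}) and (\ref{eq21}) imply that
$$
\max_{|u|\le 1/100}|B_{\nu}(x_0e^u)|\le\mu^{C_2}\exp(\mu^{0.99})\,(H+Y).
$$
On the other hand, by the choice of $\nu$ and $\mu,$
$$
|c_{\nu,\mu}x_0^{\mu}|=H\left(\frac{\sqrt{2}\,L}{1.25L}\right)^{\mu}\ge He^{\mu/10}.
$$
Lemma \ref{l4} now gives
$$
H\le 2\mu^{C_2}\exp\bigl(\mu^{0.99}-0.09\mu\bigr)(H+Y)\le\frac{H+Y}{2}.
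$$
Thus $H\le Y,$ and the proposition is proved.
\end{proof}

\section{Transcendence of derivatives of the gamma function}

We can now prove the main result. To pass from derivations back to numbers we use the following
standard fact.

\vspace{0.2cm}

\noindent {\bf Theorem A} (see \cite[Chapter VIII, \S5]{lang}).
{\it Let $F$ be a subfield of ${\mathbb C}.$ A complex number $\xi$ is algebraic over $F$ if and
only if $\partial\xi=0$ for every derivation $\partial$ of ${\mathbb C}$ that vanishes on $F.$}

\begin{theorem} \label{t1}
For each $M\ge1$ there is a constant $C=C(M)$ with the following property. Let
$a,b\in{\mathbb C}\setminus\{0,-1,-2,\ldots\}$ satisfy $a+b\in{\mathbb Z}$ and $|a|,|b|\le M.$
Let $F$ be a subfield of ${\mathbb C},$ and let $\tau$ be the number of $t\in\{0,1,\ldots,N\}$ for
which at least one of $\Gamma^{(t)}(a),$ $\Gamma^{(t)}(b)$ is transcendental over $F.$ If
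$$
N-C\tau\ge N_0,
$$
where $N_0$ depends only on $a,$ $b$ and $M,$ then all the numbers
$$
\pi, \qquad e^{\pi ia}, \qquad \Gamma^{(t)}(a), \quad \Gamma^{(t)}(b) \qquad (0\le t\le N-C\tau)
$$
are algebraic over $F.$
\end{theorem}
\begin{proof}
Take $C=2/\delta,$ with $\delta$ from Proposition \ref{p2}. Let $\partial$ be a derivation of
${\mathbb C}$ that vanishes on $F,$ and let $h_1,$ $h_2,$ $\Omega$ be as in Proposition \ref{p1}.
By Theorem A, we have $h_{1,t}=h_{2,t}=0$ for all $t\le N$ outside a set of $\tau$ indices.
By Lemma \ref{l3}, there is an integer $n$ with
$$
N_0\le N-C\tau\le n\le N
$$
for which Proposition \ref{p2} applies. The estimates below hold when $n$ exceeds a bound that
depends only on $a,$ $b$ and $M,$ and not on $\partial.$ We take this bound for $N_0.$

Put $\rho=n/\log n.$ On the circle $|s|=\rho,$ formulae (\ref{eq06}), (\ref{eq10}) and
Lemma \ref{l2} give
$$
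|E_{\nu}(s)|\le K\|\Omega\|\exp\bigl(\rho\log\rho+(C_1+7)\rho\bigr)\le\|\Omega\|e^{2n},
$$
and $|e^{xs}|\le e^{4n}$ for $|x|\le4\log n.$ Writing the residue in (\ref{eq13}) as an integral over
this circle, we find
\begin{equation}
Y\le\|\Omega\|\left(\frac{e^6\log n}{n}\right)^n.
\label{eq22}
\end{equation}
Let $\tilde h_{\nu}(s)=\sum_{t=0}^nh_{\nu,t}s^t.$ Since $(n-t)!\,\rho^t\le n^n,$ it follows from
(\ref{eq14}) and (\ref{eq22}) that
$$
|\tilde h_{\nu}(s)|\le(n+1)\|\Omega\|(e^6\log n)^n, \qquad |s|=\rho.
$$
Consider the entire function
$$
G=\frac{\sigma}{f}\,\tilde h_1+\frac{\sigma}{g}\,\tilde h_2-\Omega.
$$
By Lemma \ref{l2} and (\ref{eq06}), we have $|G(s)|\le\|\Omega\|(e^8\log n)^n$ for $|s|=\rho.$
By (\ref{eq08}), $G$ vanishes at the origin to order at least $n+1.$ On the set $S$ of
Lemma \ref{l1} we have $\sigma=0,$ and so $G=-\Omega$ there, because $1/f$ and $1/g$ are entire.
Let $r=\max_{s\in S}|s|.$ Then $r<\rho,$ and the Schwarz lemma gives
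$$
\|\Omega\|=\max_{s\in S}|G(s)|
\le\|\Omega\|\left(\frac{re^8\log^2n}{n}\right)^n\le\frac{\|\Omega\|}{2}.
$$
Therefore $\Omega=0.$ By Lemma \ref{l1}, this means that $\partial\pi=\partial w=0.$ Moreover $Y=0$
by (\ref{eq22}), and then (\ref{eq14}) shows that $\partial$ annihilates $\Gamma^{(t)}(a)$ and
$\Gamma^{(t)}(b)$ for all $t\le n.$ As $\partial$ was arbitrary and $n\ge N-C\tau,$ the assertion
follows from Theorem A.
\end{proof}

For $F={\mathbb Q}$ the conclusion of Theorem \ref{t1} contradicts the transcendence of $\pi.$
So its hypothesis fails for every $N,$ and we obtain the result announced in the introduction.

\begin{corollary} \label{c1}
Let $a,b,C,N_0$ be as in Theorem {\rm\ref{t1}}. For every $N,$ there are more than $(N-N_0)/C$
integers $n\in[0,N]$ such that $\Gamma^{(n)}(a)$ or $\Gamma^{(n)}(b)$ is transcendental.
In particular, for every $a\in{\mathbb C}\setminus{\mathbb Z}$ a positive proportion of the numbers
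$\Gamma^{(n)}(a),$ $\Gamma^{(n)}(1-a)$ are transcendental, and for $0<a<1$ this proportion is
bounded below by an absolute positive constant.
\end{corollary}

On the vertical lines $2\re a\in{\mathbb Z}$ the second point can be removed.

\begin{corollary} \label{c2}
If $2\re a\in{\mathbb Z}$ and $a$ is not a pole of $\Gamma,$ then $\Gamma^{(n)}(a)$ is
transcendental for a set of $n$ of positive lower density. For $a=i,$ the numbers $\pi$ and
$\Gamma^{(n)}(i)$ are algebraically independent for a set of $n$ of positive lower density.
\end{corollary}
\begin{proof}
Take $b=\bar a.$ The numbers $\Gamma^{(n)}(a)$ and $\Gamma^{(n)}(b)$ are complex conjugates, so over a
real field $F$ they are either both algebraic or both transcendental. The first statement now
follows from Corollary \ref{c1}. For the second we take $F={\mathbb Q}(\pi).$ By Nesterenko's theorem
\cite{nes}, the numbers $\pi$ and $e^{\pi}$ are algebraically independent. Hence
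$e^{\pi ia}=e^{-\pi}$ is transcendental over $F,$ and Theorem \ref{t1} again gives $\tau>(N-N_0)/C.$
\end{proof}

Finally, we apply the theorem to a field generated by the derivatives themselves.

\begin{corollary} \label{c3}
Let $a,b,C$ be as in Theorem {\rm\ref{t1}}, and let ${\mathcal N}$ be a set of non-negative integers
of upper density greater than $1-1/C.$ Then $\pi,$ $e^{\pi ia}$ and the derivatives of $\Gamma$ of
all orders at $a$ and $b$ are algebraic over the field
$$
F={\mathbb Q}\bigl(\Gamma^{(n)}(a),\,\Gamma^{(n)}(b):\ n\in{\mathcal N}\bigr).
$$
In particular, if $a=b=1,$ then $\gamma$ and all the values $\zeta(k),$ $k\ge2,$ are algebraic
over $F.$
\end{corollary}
\begin{proof}
Here $\tau$ does not exceed the number of integers in $[0,N]$ that are missing from ${\mathcal N}.$
Hence $N-C\tau\to\infty$ along a suitable sequence of $N,$ and Theorem \ref{t1} applies.
The last statement follows from (\ref{eq01}).
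\end{proof}

We have not tried to make $C$ small, but it cannot be less than $2$ if the numbers (\ref{eq02}) are
algebraically independent, as proved in \cite{oai}. Indeed, if $C<2,$ then Corollary \ref{c3} applies
to $a=b=1$ and ${\mathcal N}=\{3,5,7,\ldots\}.$ Then for some $k$ the numbers $\gamma$ and $\pi$ are
algebraic over the field generated by the $k-1$ numbers
$\Gamma'''(1),\Gamma^{(5)}(1),\ldots,\Gamma^{(2k-1)}(1).$ By (\ref{eq01}) and induction, so are
$\zeta(3),\ldots,\zeta(2k-1).$ This makes the $k$ numbers $\pi,\zeta(3),\ldots,\zeta(2k-1)$
algebraically dependent, a contradiction. We do not know whether every $C>2$ is admissible.

\end{document}
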